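\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{fact}{Fact}

\DeclareMathOperator{\E}{\mathbf E}
\DeclareMathOperator{\Prob}{\mathbf{Pr}}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\Rev}{Rev}
\DeclareMathOperator{\rev}{rev}
\DeclareMathOperator{\SRev}{SRev}
\DeclareMathOperator{\SPA}{SPA}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf 1}

\title{The Value of Forecasts in Dynamic Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller auctions one item in each of $T$ periods to $n$ buyers with independent values, subject to dynamic incentive compatibility and ex post individual rationality. Mirrokni, Paes Leme, Tang and Zuo asked how much of the optimal revenue survives when the mechanism may not use the distributions of future values. They guaranteed a fraction $1/5$ ($1/3$ for one buyer), and showed that the answer for two periods is $1/2$. We prove that $1/2$ cannot be attained over longer horizons, and we raise the guarantee to $5/14$ for all $n$ and $T$. For memoryless mechanisms, a class that contains their $1/5$ and $1/3$ mechanisms, the answer is exactly $1/3$. The exact constant without this restriction remains open.

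We then determine the loss in markets where dynamic auctions earn far more than static ones. Without forecasts, the seller can earn $1-\eps$ times the optimal revenue, less $(1+o(1))\ln(1/\eps)$ times the revenue of running Myerson's auction in every period. This coefficient is asymptotically optimal as $\eps\to0$.
\end{abstract}

\section{Introduction}

A seller who meets the same buyers repeatedly can run the optimal auction of Myerson~\cite{M81} in every period. He can also link the periods, treating a buyer well today in exchange for a fee tomorrow. Linking can multiply his revenue by an unbounded factor, even if values are independent over time and no buyer may ever end up with a loss~\cite{PPPR16,ADH16}. The optimal mechanism, however, is computed backwards from the last period. Today's auction depends on a forecast of all later demand, and truthfulness requires the buyers to believe that forecast.

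Mirrokni, Paes Leme, Tang and Zuo~\cite{MPTZ20} introduced \emph{non-clairvoyant} mechanisms, which use no forecast, and raised the question that we study: \emph{how much revenue does a seller lose by not knowing future distributions?} They gave a non-clairvoyant mechanism that earns $1/5$ of the clairvoyant optimum for any numbers of buyers and periods. For one buyer the guarantee is $1/3$ (see also~\cite{MPTZ16}). They also showed that no guarantee exceeds $1/2$, and that $1/2$ is attained for two periods. To our knowledge these are the best bounds to date. In particular, they leave open whether $1/2$ is attainable for every horizon.

\paragraph{The Model.}
One item is sold in each period. Values are independent across buyers and periods, and the distributions of a period become known when it begins. The benchmark $\OPT$ is the revenue of the best mechanism designed with knowledge of all the distributions. A non-clairvoyant mechanism has \emph{ratio} $\rho$ if it earns at least $\rho\OPT$ on every sequence of distributions.

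\paragraph{Main result.}
We show that the two-period answer does not extend: with $17$ periods, the best ratio is strictly below $1/2$, even for one buyer. In the other direction we give a mechanism with ratio $5/14>0.357$ for any numbers of buyers and periods. This improves on both $1/5$ and $1/3$.

Passing $1/3$ takes a different kind of mechanism. In the $1/5$ and $1/3$ mechanisms of~\cite{MPTZ20}, a buyer's expected utility in a period is determined by that period's distributions. We call such mechanisms \emph{memoryless}, and prove that their best ratio over all horizons is exactly $1/3$, for every number of buyers. Our mechanism also consults past distributions.

\paragraph{Comparison with static auctions.}
A worst-case ratio charges the seller for markets in which linking is of little use. Let $\SRev$ be the revenue of running Myerson's auction in every period. Our second result is that a non-clairvoyant mechanism can guarantee
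\[
(1-\eps)\OPT-(1+o(1))\ln(1/\eps)\cdot\SRev,
\]
and that the coefficient of $\SRev$ is asymptotically optimal. So forecasts account for a vanishing fraction of the revenue when $\OPT/\SRev$ is large. Near-optimal revenue was known for a buyer whose values are identically distributed over a long horizon~\cite{BMP18}. Our result allows arbitrary changes of distribution.

\paragraph{Our techniques.}
Our upper bound on $\OPT$ follows the approach of Fu, Liaw, Lu and Tang~\cite{FLLT18}, who used the duality framework of~\cite{CDW16} to study a one-shot seller with a concealed signal. Their dual variables do not depend on the signal, and produce a pricing term together with a term that behaves like welfare. With several bidders, they treat rival bids as the signal and carry out Ronen's lookahead argument~\cite{R01} inside the upper bound, because deleting the lower bidders from the mechanism itself would break its incentives.

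The same obstacle arises here, since an allocation to a lower bidder changes what she is promised later. We charge the lower bidders to the second price inside the bound. What remains for each buyer is a dynamic version of Yao's adjusted revenue~\cite{Y15}. We bound it with a multiplier that is a step function of her own value, the same for all rival bids that she cannot see. This again produces a pricing term and a welfare-like term. Fu et al.\ use regularity to show that their second term is small. Ours can be large, and the mechanism has to collect it. Duality was applied to dynamic auctions earlier by Liu and Psomas~\cite{LP18}, for competition complexity.

In our bound, a buyer's entire future is summarized by one number $S$. We use the bank accounts of~\cite{MPTZ16,MPTZ20}, with their three uses of an item: giving it away, pricing it, and exchanging it for a fee. We value an account by a potential that depends on $S$, and find one division of the item that pays for the current period \emph{for every $S$ at once}.

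\section{Preliminaries}

\paragraph{Dynamic Auctions.}
In period $t\le T$, buyer $i\le n$ learns her value $\theta^i_t\ge0$. Values are independent and have finite means, and $F_t$ denotes the distributions of period~$t$. Reports are arbitrary nonnegative numbers. A mechanism maps the reports of periods $1,\dots,t$ to allocation probabilities $x^i_t\ge0$, with $\sum_ix^i_t\le1$, and integrable payments $p^i_t\in\mathbb R$. The buyer's utility in the period is $\theta^i_tx^i_t-p^i_t$.

A mechanism is \emph{ex post individually rational} (IR) if, under truthful reports, each buyer's total utility is nonnegative at every profile of values. It is \emph{dynamically incentive compatible} (DIC) if, after every history, a truthful report maximizes a buyer's current utility plus her expected utility from truthful play in later periods. There are two versions of this condition. In the \emph{public} version it holds for every profile of her rivals' current reports. In the \emph{concealed} version it holds in expectation over their current values. Her \emph{view} consists of those reports in the first version and is empty in the second. All our results hold for either version, with $\OPT$ the supremum of the revenues of DIC and IR mechanisms in that version.

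Let $B_t\ge0$ be a buyer's expected total utility given all values of periods $1,\dots,t$. The envelope formula~\cite{M81} gives the following.

\begin{fact}\label{fact:env}
Fix a history before period $t$ and the buyer's view. Her expected allocation $\bar x(\theta)$ is nondecreasing in her value $\theta$. The expectation of $B_t$ given $\theta$ equals its value at $\theta=0$ plus $u(\theta)=\int_0^\theta\bar x$. In particular it is at least $u(\theta)$.
\end{fact}

\begin{definition}[Non-Clairvoyance]
A \emph{non-clairvoyant} mechanism~\cite{MPTZ20} is DIC and IR for every sequence $F_1,\dots,F_T$, and its rules in period $t$ do not depend on $F_{t+1},\dots,F_T$. We call it \emph{memoryless} if, for fixed $T$, each buyer's expected utility in period $t$ is a function of $t$ and $F_t$ alone.
\end{definition}

\paragraph{Lookahead Quantities.}
We drop the indices $i$ and $t$ when they are fixed. Let $\beta$ be the highest rival value, or $0$ if $n=1$. Define
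\[
v=\E[(\theta-\beta)_+\mid\theta,\text{view}],\qquad \mu=\E v,\qquad
R=\E_\beta\Bigl[\max_{d\ge0}\ d\cdot\Prob_\theta[\theta\ge\beta+d]\Bigr],
\]
and let $d(\beta)$ be the least maximizer. Offering the highest bidder the price $\beta+d(\beta)$ is a truthful static auction, so $\sum_{i,t}R^i_t\le\SRev$. Let $\SPA$ be the expected sum, over all periods, of the second highest values.

\paragraph{Account Mechanisms.}
All our mechanisms are bank account mechanisms of the following form.

\begin{definition}[Account Mechanism]
Each buyer has a balance $b$, initially $0$. In period $t$ she is assigned shares $g,m,\sigma\ge0$ that sum to $1$ and depend only on $F_1,\dots,F_t$. With $\theta$, $\beta$ and $v$ computed from the reports:
\begin{enumerate}
\item She pays the fee $s=\min\{b,\sigma\mu\}$. Put $x=g+s/\mu$, with $0/0=0$.
\item If she is the highest bidder (ties are broken by index), she receives a share $x$ of the item at unit price $\beta$. If also $\theta\ge\beta+d(\beta)$, she receives a further share $m$ at unit price $\beta+d(\beta)$.
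\item She is paid $x\,(v-(\theta-\beta)_+)$, which is zero in the public version. Her balance becomes $b^+=b-s+xv$.
\end{enumerate}
\end{definition}

The \emph{distribution} of $b$ under truthful play is determined by $F_1,\dots,F_{t-1}$, so the shares may depend on it.

\begin{lemma}\label{lem:account}
Every account mechanism is non-clairvoyant. If $\E x\ge\rho$ for all buyers and periods, its revenue is at least $\rho\SPA+\sum_{i,t}(m^i_tR^i_t+\E s^i_t)$.
\end{lemma}

\begin{proof}
Only the highest bidder is served, and $x+m\le1$. Step~2 is truthful, and the transfer in step~3 has mean zero given any report and view. After any history, the buyer's expected utility in the period is
\begin{equation}\label{eq:indep}
x\mu-s+m\E(\theta-\beta-d(\beta))_+=g\mu+m\E(\theta-\beta-d(\beta))_+.
\end{equation}
This does not depend on earlier reports, so the mechanism is DIC. Her total utility is at least her final balance, which is nonnegative. The revenue bound holds because $x$ is independent of the current values.
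\end{proof}

For one buyer, the same reasoning gives a lower bound on $\OPT$.

\begin{fact}\label{fact:gift}
Let $P$ be a set of periods preceding $t$. Give away the items of $P$. In period $t$, charge $s=\min\{\sum_{\tau\in P}\theta_\tau,\mu_t\}$ and allocate the share $s/\mu_t$. Post any prices in the other periods. This mechanism is DIC and IR.
\end{fact}

\section{The Worst-Case Value of Forecasts}

\begin{theorem}\label{thm:ratio}
The following hold for every number of buyers.
\begin{enumerate}
\item[(i)] For every $T$, some non-clairvoyant mechanism has ratio $5/14$.
\item[(ii)] For $T\ge17$, no non-clairvoyant mechanism has ratio $1/2-10^{-5}$.
\item[(iii)] For every $T$, some memoryless mechanism has ratio $1/3$. For each $\rho>1/3$ and all large $T$, none has ratio $\rho$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:examples} gives the examples behind the two negative statements. Section~\ref{sec:proof} proves the guarantees, and does not rely on the examples.

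\subsection{Examples in Which Forecasts Matter}\label{sec:examples}

A \emph{null} distribution is the point mass at $0$. One buyer suffices for the negative statements, since further buyers can be made null, and by IR they contribute no revenue. Periods that we do not mention are null.

For a nondecreasing rule $x$ with $u(\theta)=\int_0^\theta x$, let $\rev(x)=\E[\theta x(\theta)-u(\theta)]$. Such a rule is a mixture of posted prices, and $\rev(x)$ is their average revenue. When values are rarely positive, the revenue of a mechanism is controlled by what it does after zero reports. Appendix~\ref{app:examples} proves the next lemma and the two claims of this subsection.

\begin{lemma}\label{lem:zero}
In a DIC and IR mechanism, let $x_t$ be the rule used in period $t$ when all earlier reports are $0$. Let $D_t=\sum_{\tau>t}\E[\theta_\tau-u_\tau(\theta_\tau)]$, and let $\OPT_{>t}$ be the optimal revenue for the periods after $t$ alone. Then
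\[
\Rev\le\sum_t\Bigl(\rev(x_t)+\E\min\{u_t(\theta_t),D_t\}+\Prob[\theta_t>0]\cdot\OPT_{>t}\Bigr).
\]
\end{lemma}

To control the last term we use the following case of Lemma~\ref{lem:bench} below (one buyer, $L=1$, $\iota\to0$):
\begin{equation}\label{eq:crude}
\OPT\le\sum_t\Bigl(R_t+\E\min\Bigl\{\theta_t,\sum_{\tau>t}\mu_\tau\Bigr\}\Bigr).
\end{equation}

Let $N$ be a large integer; asymptotic notation refers to $N\to\infty$. For $A,y\ge1$, the \emph{block of mean $A$ above $y$} puts mass $A/(\lceil AN\rceil\,2^jy)$ on $2^jy$, for $j=1,\dots,\lceil AN\rceil$. Its total mass is at most $1/(Ny)$, and no posted price earns more than $2/N$ from it. In the distributions below, all unassigned mass is at~$0$.

\begin{example}\label{ex:three}
Let $\ell=N^32^{N^2}$ and $h=N\ell$. The distribution $G_H$ consists of a block of mean $N$ above $N^3$ (whose largest value is $\ell$), an atom of mass $1/h$ at $h$, and a block of mean $H$ above $h$. The \emph{sink} is a block of mean $15\ell$ above $1$.
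\end{example}

\begin{claim}\label{cl:three}
Let $\theta\sim G_H$, let $x$ be nondecreasing, and put $g=x(\ell)$ and $\sigma=1-x(h)$. For $D\ge0$,
\[
\rev(x)\le1-g-\sigma+5/N,\qquad \E[\theta-u]\le\sigma H+N+2,\qquad \E\min\{u,D\}\le gN+2D/h.
\]
\end{claim}

Thus three uses of the item compete. The share $g$ creates utility that a later sink can recover. The share $\sigma$ is held back to recover earlier utility. Only the rest earns revenue now.

\begin{proof}[Proof of the negative part of Theorem~\ref{thm:ratio}(iii)]
Suppose a memoryless mechanism has ratio $\rho$. Place $G=G_{N^2}$, whose mean is $\mu=N^2+N+1$, in a period $t<T$. If all other periods are null, then $\OPT\ge1$, so Lemma~\ref{lem:zero} and Claim~\ref{cl:three} give $1-g-\sigma\ge\rho-o(1)$. If the sink follows, then $\OPT\ge N$ by Fact~\ref{fact:gift}, while $\Rev\le gN+O(1)$. Hence $g\ge\rho-o(1)$. The rule $x_t$ is the same in both cases. So $1-\sigma\ge2\rho-o(1)$ and $\E u_t\ge(2\rho-o(1))\mu$, uniformly in $t$ and $T$.

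Let $c_t(F)$ be the buyer's expected utility in period $t$ when $F_t=F$. On the all-null sequence, IR and $\Rev\ge0$ give $\sum_tc_t(\text{null})=0$. So $c_t(G)-c_t(\text{null})$ is her total expected utility when $G$ appears in period $t$ only. By Fact~\ref{fact:env} this is at least $\E u_t\ge0$. On the sequence $G,\dots,G$, the revenue is therefore at most
\[
T\mu-\sum_tc_t(G)\le T\mu-(T-1)(2\rho-o(1))\mu.
\]

A clairvoyant seller can pay the buyer $T^{2/3}$ at the start, and then give her each item for a charge of $\mu$ as long as her accumulated reported utility is at least $\mu$. This is DIC and IR. For fixed $N$, Kolmogorov's inequality shows that the probability of ever stopping tends to $0$ as $T\to\infty$. Hence $\OPT/(T\mu)\to1$. Taking $N$ large and then $T$ large rules out any $\rho>1-2\rho$.
\end{proof}

A mechanism with memory can hold back less. The next example forces it to hold back a little in each of many periods, because each may be its last chance to collect.

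\begin{example}\label{ex:half}
Number the periods from $0$. Let $k=640$, $H_t=100^tN^2$ and $\psi(y)=(y/H_{15})^{1/k}$. In period $0$ the value is at most $H_{15}$, and $\Prob[\theta_0\ge y]=\min\{1/N,\psi(y)/y\}$ for $0<y\le H_{15}$. In period $t=1,\dots,15$ the distribution is $G_{H_t}$. The sequence may be cut off after any of these periods, with or without one sink appended.
\end{example}

\begin{claim}\label{cl:first}
Suppose $\rev(x_0)\ge\rho$. If $D\ge0$, $z\le H_{15}$ and $(k-1)\psi(z)\ge1$, then
\[
\rev(x_0)+\E\min\{u_0,D\}\le\rho+(1-\rho)(k-1)\psi(z)+D\psi(z)/z.
\]
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}(ii)]
Suppose the ratio is $\rho=1/2-10^{-5}$. Each rule $x_t$ is common to all sequences of Example~\ref{ex:half} that are not cut off before period $t$. For $t\ge1$, define $g_t$ and $\sigma_t$ as in Claim~\ref{cl:three}. If the sequence stops after period $0$, then $\OPT\ge1$, so $\rev(x_0)\ge\rho$.

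Append the sink after period $t\ge1$. Fact~\ref{fact:gift} gives $\OPT\ge tN$. The means sum to at most $16\ell$, so \eqref{eq:crude} gives $\OPT_{>\tau}=O(N)$ for all $\tau$. Lemma~\ref{lem:zero} and Claim~\ref{cl:three} give $\Rev\le N\sum_{\tau=1}^tg_\tau+O(1)$. Hence
\[
\sum_{\tau=1}^tg_\tau\ge\rho t-o(1).
\]

Now stop after period $t\ge1$, with no sink. Apply Fact~\ref{fact:gift} with $P=\{0\}$ and the price $h$ in periods $1,\dots,t-1$. Since $\E\min\{\theta_0,H_t\}\ge k\psi(H_t)-k\psi(N)$, we get
\[
\OPT\ge k\psi(H_t)+t-1-o(1).
\]
The means now sum to $O(N^2)$, and $\Prob[\theta_\tau>0]=O(N^{-4})$ for $\tau\ge1$. So $\OPT_{>\tau}=O(1)$ by \eqref{eq:crude}, and Lemma~\ref{lem:zero} gives
\[
\Rev\le\rev(x_0)+\E\min\{u_0,D_0\}+(1-\rho)t-\sum_{\tau=1}^t\sigma_\tau+o(1).
\]
Here $D_0\le(\sigma_t+\frac1{99}+o(1))H_t$ by Claim~\ref{cl:three}.

Apply Claim~\ref{cl:first} with $z=e^{-j}H_t$, where $j\in\{0,2\}$. We have $k\psi(H_t)\ge(k+j)\psi(z)$ and $\psi(z)\ge\exp(-(14\ln100+2)/640)>0.9$. In the resulting inequality $\rho\OPT\le\Rev$, replacing $\rho$ by $1/2$ costs at most $2\cdot10^{-5}(k+15)<0.014$. So, for large $N$,
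\begin{equation}\label{eq:sigma}
\sum_{\tau=1}^t\sigma_\tau\le1.02+\psi(z)\Bigl(e^j\Bigl(\sigma_t+\frac1{99}\Bigr)-\frac{1+j}2\Bigr).
\end{equation}
The left side is nonnegative. Taking $j=2$ therefore gives $e^2(\sigma_t+\frac1{99})\ge1.5-1.02/0.9$, so $\sigma_t>0.039$ for every $t$. Hence $\sum_{\tau=1}^{14}\sigma_\tau>0.546$. But taking $j=0$ and $t=15$, where $\psi(z)=1$, gives $\sum_{\tau=1}^{14}\sigma_\tau\le0.52+\frac1{99}<0.531$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ratio}: Guarantees without Forecasts}\label{sec:proof}

Let $\phi_z(y)=z(1-e^{-y/z})$, with $\phi_0=0$. This is a smooth substitute for $\min\{y,z\}$, and lies below it. It is jointly concave and homogeneous of degree one in $(y,z)$, and it is nondecreasing and $1$-Lipschitz in each variable. For $L\ge1$ put
\[
M(L)=\sup_{\omega\ge0}\Bigl(1-\eta(\omega)+\int_\omega^{\omega+L}\eta\Bigr),\qquad\text{where }\eta(\omega)=\frac{1-e^{-\omega}}\omega,\quad\eta(0)=1.
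\]
The following estimates are proved in Appendix~\ref{app:proof}.

\begin{claim}\label{cl:M}
We have $1\le M(L)\le1+\ln L$, $M(10/7)\le11/10$ and $M(18/7)\le44/27$.
\end{claim}

For each buyer and period, define
\begin{equation}\label{eq:K}
K(S)=\min\Bigl\{\mu,\ \inf_{L\ge1}\bigl(\E\phi_{S/L}(v)+M(L)R\bigr)\Bigr\}.
\end{equation}
This function is nonnegative, continuous and nondecreasing, with $K(0)\le R$. It depends only on the current distributions.

\begin{lemma}\label{lem:one}
Let $x\in[0,1]$ be a buyer's allocation in one period, and suppose that $\bar x$ is nondecreasing for each view. With $u(\theta)=\int_0^\theta\bar x$, for all $S>0$,
\[
\E\bigl[(\theta-\beta)_+\,x-(u(\theta)-S)_+\bigr]\le K(S).
\]
\end{lemma}

\begin{proof}
The bound $\mu$ is clear. Fix $L$ and the view. For $\xi\in(0,1)$, let $\beta_\xi$ be the $\xi$-quantile of $\beta$ given the view, and put
\[
V_\xi=(\theta-\beta_\xi)_+,\qquad r_\xi=\max\bigl\{\beta_\xi,\ \inf\{y:\bar x(y)>\xi\}\bigr\}.
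\]
For a given $\bar x(\theta)$, the expectation of $(\theta-\beta)_+x$ is largest if the item is allocated at the lowest values of $\beta$. So it is at most $\int_0^{\bar x(\theta)}V_\xi\dd\xi\le\int_0^1V_\xi\one[\theta\ge r_\xi]\dd\xi$. Also, $u(\theta)\ge\hat u(\theta):=\int_0^1(\theta-r_\xi)_+\dd\xi$.

If almost all $r_\xi$ are infinite, this view contributes at most $0$. Otherwise choose $\theta^*$ with $\hat u(\theta^*)=S$. The multiplier $\one[\theta>\theta^*]$ is the same for all $\xi$, and it splits the penalty among them. Indeed, with $S_\xi=(\theta^*-r_\xi)_+$ we have $\int_0^1S_\xi\dd\xi=S$ and
\[
(u(\theta)-S)_+\ge\one[\theta>\theta^*]\,(\hat u(\theta)-S)=\int_0^1(\theta-r_\xi-S_\xi)_+\dd\xi.
\]
Fix $\xi$ with $r_\xi<\infty$, and write $V=V_\xi$, $d=r_\xi-\beta_\xi$ and $z=S_\xi/L$. The contribution of $\xi$ is $\min\{V,d+Lz\}\one[V\ge d]$, which is at most
\[
\phi_z(V)+(d-\phi_z(d))\one[V\ge d]+\int_d^{d+Lz}(1-e^{-y/z})\one[V\ge y]\dd y.
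\]
Let $R_\xi=\max_yy\Prob[V\ge y]$. Substituting $\Prob[V\ge y]\le R_\xi/y$ and $\omega=d/z$ shows that the last two terms have expectation at most $M(L)R_\xi$. When $z=0$ this follows from $M(L)\ge1$.

Joint concavity gives $\int_0^1\phi_{S_\xi/L}(V_\xi)\dd\xi\le\phi_{S/L}(v)$. Finally, the average of $R_\xi$ over $\xi$ and the view is $R$.
\end{proof}

\begin{lemma}\label{lem:bench}
Let $\iota>0$. For each buyer, set $S_T=\iota$ and $S_{t-1}=S_t+\mu_t-K_t(S_t)$. Then
\[
\OPT\le\SPA+\sum_{i,t}K^i_t(S^i_t).
\]
\end{lemma}

\begin{proof}
Take a DIC and IR mechanism. For a fixed buyer, let $W_t$ be the expectation of $\sum_{\tau>t}(\theta_\tau-\beta_\tau)_+x_\tau$ given the values up to period $t$. For every buyer, $\theta-(\theta-\beta)_+=\min\{\theta,\beta\}$ is at most the second highest value. Since revenue is welfare minus utility,
\[
\Rev\le\SPA+\sum_i(W^i_0-B^i_0).
\]

Let $J_t=\sum_{\tau>t}K_\tau(S_\tau)$. We show by backward induction that $W_t-B_t\le J_t$ after every history. For $t=T$ this is IR. Suppose it holds for $t$. We also have $W_t\le\sum_{\tau>t}\mu_\tau\le J_t+S_t$, and therefore
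\[
W_t-B_t\le J_t-(B_t-S_t)_+.
\]
Condition on the history before period $t$. By Jensen's inequality and Fact~\ref{fact:env},
\[
W_{t-1}-B_{t-1}\le J_t+\E\bigl[(\theta_t-\beta_t)_+x_t-(u(\theta_t)-S_t)_+\bigr].
\]
By Lemma~\ref{lem:one}, the right side is at most $J_{t-1}$.
\end{proof}

We next assign a value to a buyer's random balance $b$. For $Z>0$ and $0<\alpha\le1$, define
\[
\Phi_Z(b)=Z\Bigl(1-\bigl(\E e^{-b/(\alpha Z)}\bigr)^\alpha\Bigr).
\]
This lies in $[0,Z]$, and it is $0$ for the initial balance.

\begin{lemma}\label{lem:step}
In one period of an account mechanism, let $z=\alpha Z$, $w=e^{-(b-s)/z}$, $\pi=\E w$ and $q=\pi^\alpha$. Write $\E_QX=\E[wX]/\pi$. For every $\delta\ge0$,
\[
\Gamma:=\E s+\Phi_Z(b^+)-\Phi_{Z+\delta}(b)\ \ge\ \E s-q\E_Qs+q\E_Q\phi_z(xv)-(1-q)\delta.
\]
In particular, if $\alpha=1$ and $a=1-\pi$, then
\begin{equation}\label{eq:step}
\Gamma\ge a(\sigma\mu-\delta)+(1-a)\E\phi_Z(gv).
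\end{equation}
\end{lemma}

\begin{proof}
We have $\E e^{-b^+/z}=\pi(1-\E_Q\phi_z(xv)/z)$. Since $(1-y)^\alpha\le1-\alpha y$,
\[
\Phi_Z(b^+)\ge(1-q)Z+q\E_Q\phi_z(xv).
\]
With $z'=\alpha(Z+\delta)\ge z$, Jensen's inequality gives $\E e^{-b/z'}\ge\E[we^{-s/z'}]\ge\pi e^{-\E_Qs/z'}$. Since $e^{-y}\ge1-y$,
\[
\Phi_{Z+\delta}(b)\le(1-q)(Z+\delta)+q\E_Qs.
\]
Subtracting proves the first statement. For \eqref{eq:step}, note that $w<1$ forces $s=\sigma\mu$, so $\E[(1-w)s]=a\sigma\mu$. Also $x\ge g$, and $v$ is independent of $b$.
\end{proof}

For the rest of this section, $\alpha=1$. Fix constants $\rho,c>0$. Suppose that for every buyer and period we have $g\ge\rho$ and
\begin{equation}\label{eq:goal}
mR+\Gamma\ge\rho K(S)\quad\text{for all }S>0,\qquad\text{where }Z=cS\text{ and }\delta=c(\mu-K(S)).
\end{equation}
Then the mechanism has ratio $\rho$. To see this, apply \eqref{eq:goal} to the numbers $S_t$ of Lemma~\ref{lem:bench}. The potentials telescope, leaving $\sum_t(m_tR_t+\E s_t)\ge\rho\sum_tK_t(S_t)-c\iota$ for each buyer. Now use Lemmas~\ref{lem:account} and~\ref{lem:bench}, and let $\iota\to0$. The mechanism never needs to know $S_t$.

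\begin{proof}[Proof of the positive part of Theorem~\ref{thm:ratio}(iii)]
Take $g=m=\sigma=\rho=c=1/3$. This mechanism is memoryless by \eqref{eq:indep}. By \eqref{eq:step}, and \eqref{eq:K} with $L=1$,
\[
3(mR+\Gamma)\ge R+aK+(1-a)(K-R)\ge K.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}(i)]
Let $\rho=5/14$, $c=0.7\rho$ and $\kappa=11/3$. For a number $\lambda\in[0,1]$ chosen below, use the shares
\[
(g,m,\sigma)=(1-\lambda)\,\rho\cdot(1,\ 1.1,\ 0.7)+\lambda\,\rho\cdot(1.8,\ 0,\ 1).
\]
They sum to $1$, and $g\ge\rho$. Write $K=K(S)$. By homogeneity, \eqref{eq:K} and Claim~\ref{cl:M},
\[
\E\phi_Z(\rho v)\ge\rho\,(K-1.1R),\qquad \E\phi_Z(1.8\rho v)\ge1.8\rho\,\bigl(K-\tfrac{44}{27}R\bigr).
\]
By \eqref{eq:step}, the concavity of $\phi_Z$, and $\mu\ge K$,
\begin{align}
\frac{mR+\Gamma}\rho-K
&\ge(1-\lambda)\bigl[1.1R+0.7aK+(1-a)(K-1.1R)-K\bigr]\notag\\
&\qquad+\lambda\bigl[aK+1.8(1-a)\bigl(K-\tfrac{44}{27}R\bigr)-K\bigr]\notag\\
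&=(K-\kappa R)\cdot\bigl[0.8\lambda(1-a)-0.3(1-\lambda)a\bigr].\label{eq:product}
\end{align}
Here $a=1-\E e^{-(b-\sigma\mu)_+/(cS)}$ is continuous in $\lambda$ and nonincreasing in $S$. So, for fixed $\lambda$, both factors in \eqref{eq:product} are nondecreasing in $S$. We choose $\lambda$ so that they never have opposite signs.

If $K(S)\le\kappa R$ for all $S$, take $\lambda=0$. Both factors are then nonpositive. This case includes $R=0$, which forces $\mu=0$. Otherwise $K(0)\le R<\kappa R$, so there is an $S^*>0$ with $K(S^*)=\kappa R$. At $S=S^*$, the second factor is nonpositive for $\lambda=0$ and nonnegative for $\lambda=1$. Choose $\lambda$ to make it vanish. Then both factors are nonpositive below $S^*$ and nonnegative above it.

In either case \eqref{eq:goal} holds. The choice of $\lambda$ uses only the current distributions and the distribution of the balance, as an account mechanism requires.
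\end{proof}

\section{Markets in Which Static Auctions Earn Little}

We now drop the priced share altogether. The seller gives away just enough to keep the expected allocation close to $1$.

\begin{theorem}\label{thm:static}
Let $0<\eps\le e^{-2}$. For all $n$ and $T$, some non-clairvoyant mechanism always earns at least
\[
(1-2\eps)\OPT-\bigl(1+\ln(1/\eps)+\ln\ln(1/\eps)\bigr)\SRev.
\]
Conversely, if $T\ge3$ and a non-clairvoyant mechanism always earns at least $(1-2\eps)\OPT-C\cdot\SRev$, then $C\ge\ln(1/\eps)-3$.
\end{theorem}

\begin{proof}
Use the account mechanism with $m=0$ and $\sigma=1-g$. If $\mu=0$, take $g=1$. Otherwise $x=\min\{1,g+b/\mu\}$, and we take the least $g\ge0$ for which $\E x\ge1-\eps$. Put $\nu=\E[1-x]$. Then $\nu\le\eps$, with equality if $\mu>0$ and $g>0$.

Let $\alpha=\eps/\ln(1/\eps)$ and fix $S>0$. Apply Lemma~\ref{lem:step} with $Z=S$ and $\delta=\mu-K(S)$. Let $y=\min\{K(S),\E\phi_{\alpha S}(v)\}$. We claim that
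\begin{equation}\label{eq:gain}
\Gamma\ge(1-2\eps)y.
\end{equation}
Both sides vanish if $\mu=0$, so assume $\mu>0$. If $x<1$, then $s=b$ and $w=1$. Hence $\E_Q[1-x]=\nu/\pi$, and in particular $\pi\ge\nu$. We also have $s=\sigma\mu-(1-x)\mu$, $\phi_z(xv)\ge x\phi_z(v)$ and $\delta\le\mu-y$. Lemma~\ref{lem:step} gives
\begin{align*}
\Gamma&\ge(\sigma-\nu)\mu-q\,(\sigma-\nu/\pi)\mu+q\,(1-\nu/\pi)y-(1-q)(\mu-y)\\
&=(1-\nu)y+\nu\,(q/\pi-1)(\mu-y)-(1-q)g\mu.
\end{align*}
If $g=0$, then \eqref{eq:gain} follows from $q\ge\pi$. If $g>0$, then $\nu=\eps$, and so $\Lambda:=\ln(1/\pi)\le\ln(1/\eps)$. Since $1-q\le\alpha\Lambda$ and $q/\pi-1\ge(1-\alpha)\Lambda$,
\[
\Gamma\ge(1-\eps-\alpha\Lambda)\,y+\bigl(\eps(1-\alpha)-\alpha\bigr)\Lambda\,(\mu-y).
\]
As $\alpha\Lambda\le\eps$ and $\alpha\le\eps/2\le\eps(1-\alpha)$, this proves \eqref{eq:gain}.

By \eqref{eq:K} and Claim~\ref{cl:M}, $y\ge K(S)-(1+\ln(1/\alpha))R$. Sum \eqref{eq:gain} along the numbers $S^i_t$ of Lemma~\ref{lem:bench}, and let $\iota\to0$. The guarantee now follows from Lemmas~\ref{lem:account} and~\ref{lem:bench} and from $\sum_{i,t}R^i_t\le\SRev$.

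For the converse, take one buyer and write $\zeta=2\eps$. Let $\theta_1\le N/\zeta$ satisfy $\Prob[\theta_1\ge r]=\min\{1/N,1/r\}$ for $0<r\le N/\zeta$. Let period $2$ be a block of mean $N/\zeta$ above $1$. Period $3$ is either null, or a block above $1$ whose mean is the largest value of period $2$. In both cases $\SRev=1+o(1)$.

When period $3$ is the block, $\OPT\ge N/\zeta$ by Fact~\ref{fact:gift}. Lemma~\ref{lem:zero} and \eqref{eq:crude} give $\Rev\le\E u_2+O(1)$. Hence $\E[\theta_2-u_2]\le N+O(1)$. When period $3$ is null, we therefore have $D_1\le N+O(1)$, and Lemma~\ref{lem:zero} gives
\[
\Rev\le1+D_1/N+o(1)\le2+o(1).
\]
In this case $\OPT\ge\E\theta_1=1+\ln(1/\zeta)$, again by Fact~\ref{fact:gift}. So
\[
C\ge(1-\zeta)(1+\ln(1/\zeta))-2\ge\ln(1/\zeta)-2\ge\ln(1/\eps)-3.\qedhere
\]
\end{proof}

\section{Conclusions and Discussion}

We have shown that the ratio $1/2$ does not survive long horizons, and that the best memoryless ratio is $1/3$ for every number of buyers. We have also found the asymptotically optimal additive loss in terms of static revenue. For instance, on markets with $\OPT\ge A\cdot\SRev$, taking $\eps=1/A$ in Theorem~\ref{thm:static} loses only an $O((\log A)/A)$ fraction of the optimal revenue.

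We have not found the best unrestricted ratio over all horizons. It lies between $5/14$ and $1/2-10^{-5}$, and we did not optimize either number. One source of slack is Lemma~\ref{lem:bench}. It lets the clairvoyant seller use an item both to earn static revenue and to recover earlier utility, whereas Claim~\ref{cl:three} shows that these uses can conflict. We leave the following question open: what is the optimal ratio, and does it depend on the number of buyers?

\appendix

\section{Proofs from Section~\ref{sec:examples}}\label{app:examples}

\begin{proof}[Proof of Lemma~\ref{lem:zero}]
Let $W_t(\theta)$ be the expected welfare after period $t$, given the history $(0,\dots,0,\theta)$. Let $C_t$ be the value of $B_t$ at the all-zero history. By Fact~\ref{fact:env}, $B_t=C_t+u_t(\theta)$ at $(0,\dots,0,\theta)$, and so $C_{t-1}=C_t+\E u_t$. Since $C_T\ge0$, we get $C_t\ge\sum_{\tau>t}\E u_\tau$, and hence $W_t(\theta)-C_t\le D_t$.

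Consider the continuation of the mechanism after this history, with the utility accumulated so far paid as a lump sum. It is DIC and IR, and its revenue is $W_t(\theta)-B_t$. Thus $W_t(\theta)-C_t\le u_t(\theta)+\OPT_{>t}$. Together,
\[
W_t(\theta)-C_t\le\min\{u_t(\theta),D_t\}+\OPT_{>t}.
\]
Let $Y_t=W_t(0)-C_t$. Using the last inequality when $\theta_t>0$,
\begin{align*}
Y_{t-1}&=\rev(x_t)+\E[W_t(\theta_t)-C_t]\\
&\le\rev(x_t)+\E\min\{u_t,D_t\}+\Prob[\theta_t>0]\OPT_{>t}+(Y_t)_+.
\end{align*}
The first three terms are nonnegative, $Y_T\le0$, and the initial value of $Y$ is the revenue. The lemma follows by backward induction.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:three}]
The payment at $h$ is $hx(h)-u(h)\le h(1-\sigma)-g(h-\ell)$, and each block contributes at most $2/N$ to $\rev(x)$. This gives the first bound. The low block and the atom contribute at most $N+1$ to $\E[\theta-u]$. On the high block, whose mass is at most $1/(Nh)$, we have $\theta-u(\theta)\le\sigma\theta+h$. This gives the second bound. For the third, $u(\theta)\le g\theta$ on the low block, and $\Prob[\theta\ge h]\le2/h$.
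\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:first}]
On $(0,H_{15})$, the density of $\theta_0$ is at most $(1-1/k)\psi(y)/y^2$. A posted price $r\le H_{15}$ has revenue at most $\psi(r)$, and its utility function satisfies
\[
\E\bigl[u\,\one[\theta_0<z]\bigr]\le(k-1)(\psi(z)-\psi(r))_+\le(k-1)\psi(z)(1-\psi(r)).
\]
A higher price gives no revenue and no utility. Averaging over prices,
\[
\E\bigl[u_0\one[\theta_0<z]\bigr]\le(k-1)\psi(z)(1-\rev(x_0)).
\]
Since $\min\{u_0,D\}\le u_0\one[\theta_0<z]+D\one[\theta_0\ge z]$, the left side of the claim is at most
\[
\rev(x_0)+(k-1)\psi(z)(1-\rev(x_0))+D\psi(z)/z.
\]
This is nonincreasing in $\rev(x_0)$, which is at least $\rho$.
\end{proof}

\section{Proofs from Section~\ref{sec:proof}}\label{app:proof}

\begin{proof}[Proof of Claim~\ref{cl:M}]
Since $\eta(\omega)=\int_0^1e^{-\omega\tau}\dd\tau$,
\[
M(L)=1+\sup_{\omega\ge0}\int_0^1e^{-\omega\tau}f(\tau)\dd\tau,\qquad f(\tau)=\frac{1-e^{-L\tau}}\tau-1=\int_0^Le^{-y\tau}\dd y-1.
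\]
Letting $\omega\to\infty$ gives $M(L)\ge1$. We have $f(\tau)\le\min\{L,1/\tau\}-1$, and this upper bound is nonnegative with integral $\ln L$. So $M(L)\le1+\ln L$.

Let $L=18/7$. The function $f_+$ is convex, with $f(0)=11/7$, $f(1/2)=1-2e^{-9/7}<0.46$ and $f(1)<0$. The trapezoid rule gives $\int_0^1f_+\le(11/7+0.92)/4<17/27$.

Let $L=10/7$. By Taylor's theorem,
\[
f(\tau)\le L-1-\frac{L^2\tau}2+\frac{L^3\tau^2}6\le P(\tau):=\frac37-\tau+\frac{\tau^2}2.
\]
For $\omega>0$, $e^{-\omega\tau}$ is the average of $(1-\tau/r)_+$ over $r>0$ with probability density $\omega^2re^{-\omega r}$. It therefore suffices to bound $I(r)=\int_0^1(1-\tau/r)_+P(\tau)\dd\tau$; the case $\omega=0$ follows by continuity. For $r\le1$, $I(r)=3r/14-r^2/6+r^3/24$, which increases to $I(1)=5/56$. For $r\ge1$, $I(r)$ is affine in $1/r$, so it lies between $5/56$ and $\int_0^1P=2/21$. Both numbers are below $1/10$.
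\end{proof}

\begin{thebibliography}{99}

\bibitem{ADH16}
I.~Ashlagi, C.~Daskalakis, and N.~Haghpanah.
Sequential mechanisms with ex-post participation guarantees.
In \emph{EC}, 2016. arXiv:1603.07229.

\bibitem{BMP18}
S.~Balseiro, V.~Mirrokni, and R.~Paes Leme.
Dynamic mechanisms with martingale utilities.
\emph{Management Science}, 64(11), 2018.

\bibitem{CDW16}
Y.~Cai, N.~Devanur, and S.~M. Weinberg.
A duality based unified approach to Bayesian mechanism design.
In \emph{STOC}, 2016.

\bibitem{FLLT18}
H.~Fu, C.~Liaw, P.~Lu, and Z.~G. Tang.
The value of information concealment.
In \emph{SODA}, 2018.

\bibitem{LP18}
S.~Liu and C.-A. Psomas.
On the competition complexity of dynamic mechanism design.
In \emph{SODA}, 2018. arXiv:1709.07955.

\bibitem{MPTZ16}
V.~Mirrokni, R.~Paes Leme, P.~Tang, and S.~Zuo.
Optimal dynamic mechanisms with ex-post IR via bank accounts.
arXiv:1605.08840, 2016.

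\bibitem{MPTZ20}
V.~Mirrokni, R.~Paes Leme, P.~Tang, and S.~Zuo.
Non-clairvoyant dynamic mechanism design.
\emph{Econometrica}, 88(5), 2020. Earlier version in \emph{EC}, 2018.

\bibitem{M81}
R.~Myerson.
Optimal auction design.
\emph{Mathematics of Operations Research}, 6(1), 1981.

\bibitem{PPPR16}
C.~Papadimitriou, G.~Pierrakos, C.-A. Psomas, and A.~Rubinstein.
On the complexity of dynamic mechanism design.
In \emph{SODA}, 2016. arXiv:1407.5373.

\bibitem{R01}
A.~Ronen.
On approximating optimal auctions.
In \emph{EC}, 2001.

\bibitem{Y15}
A.~C.-C. Yao.
An $n$-to-1 bidder reduction for multi-item auctions and its applications.
In \emph{SODA}, 2015. arXiv:1406.3278.

\end{thebibliography}

\end{document}
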